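\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\cat}{\textup{CAT(0)}}
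\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LE}{Rad_{LE}}

\begin{document}
\title[Amenability and arithmetic]{Amenability and arithmetic\\ in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Monod decomposed the closed amenable isometry groups of a proper cocompact \cat{} space into connected, locally elliptic and virtually soluble pieces. We show that this decomposition holds as soon as the space is quasi-isometric to a graph of bounded valency, and that the virtually soluble piece always has finite rank. For a cocompact space this piece is minimax and, modulo its locally finite radical, it embeds in a group $\GL_n(\ZZ[1/N])$ which depends only on the space; a converse holds.

We also determine exactly which torsion-free amenable groups act properly on a space of either kind. For instance, $\QQ$ acts properly on a space of bounded geometry but on no cocompact one, whereas $\QQ\rtimes_2\ZZ$ acts properly on neither.
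\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Amenable isometry groups}
By the work of Tits~\cite{Tits}, amenable linear groups are soluble-by-\{locally finite\}. The counterpart of this fact in non-positive curvature is due to Caprace and Monod. Denote by $\LE(H)$ the \textbf{locally elliptic radical} of a locally compact group $H$, namely the largest closed normal subgroup in which every compact set lies in a compact subgroup. Theorem~A of~\cite{CM} states that, if $X$ is a proper \emph{cocompact} \cat{} space, then a closed subgroup $H<\Isom(X)$ is amenable exactly when $H^\circ$ is soluble-by-compact, $H^\circ\LE(H)$ is open and $H/(H^\circ\LE(H))$ is virtually soluble.

This leaves two questions. Is the symmetry of $X$ really needed? And which soluble groups appear?

\medskip
We say that a metric space has \textbf{bounded geometry} if there is $r>0$ such that, for each $R$, the $r$-separated subsets of balls of radius $R$ have uniformly bounded cardinality. For a geodesic space, this amounts to being quasi-isometric to a graph of bounded valency. The condition is weaker than the one bearing the same name in~\cite{Cap,HIJKW}, where all $r>0$ are considered. It holds for proper cocompact spaces, and for Hadamard manifolds with curvature bounded below.

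A group has \textbf{finite (Pr\"ufer) rank} if there is a bound on the number of generators needed for its finitely generated subgroups. To a locally compact group $H$ we attach the group
$$\Gamma_H=(H/H^\circ)\big/\LE(H/H^\circ),$$
which is what remains of $H$ once its connected and locally elliptic layers are removed.

\begin{thmintro}\label{thm:A}
Let $X$ be a proper \cat{} space of bounded geometry. A closed subgroup $H<\Isom(X)$ is amenable if and only if
\begin{enumerate}[(1)]
\item $H^\circ$ is soluble-by-compact,
\item $H^\circ\LE(H)$ is open in $H$, and
\item $H/(H^\circ\LE(H))$ is virtually soluble of finite rank.
\end{enumerate}
Moreover, there is $n=n(X)$ such that, for every such $H$, the group $\Gamma_H$ is discrete and embeds in $\GL_n(\QQ)$.
\end{thmintro}

Even for cocompact $X$, finiteness of rank and linearity were obtained in~\cite{CM} only for discrete $H$. Some assumption on $X$ is necessary: \emph{every} second countable amenable locally compact group is a closed group of isometries of a proper CAT($-1$) space (Remark~\ref{rem:all}).

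Among related results, Caprace~\cite{Cap} treated cocompact totally disconnected groups, and Caprace--Lytchak~\cite[Theorem~1.7]{CL} cellular actions on complexes with finitely many types of cells. Recently Hou, Izeki, Ji, Karlsson and Wu~\cite{HIJKW} proved, without cocompactness or properness, that a finitely generated amenable group acting without a fixed point on a complete finite-dimensional \cat{} space virtually maps onto $\ZZ$.

\subsection{Cocompact spaces}
Although cocompactness is not responsible for the decomposition, it does have an effect, of an arithmetic nature. For a finite set $S$ of primes, write $\ZZ_S=\ZZ[1/p:p\in S]$. A virtually soluble group is \textbf{$S$-minimax} if it has a finite subnormal series whose factors are finite, cyclic, or Pr\"ufer groups $C_{p^\infty}$ with $p\in S$. It is \textbf{minimax} if this holds for some $S$.

\begin{thmintro}\label{thm:B}
Let $X$ be a proper cocompact \cat{} space. There are an integer $n$ and a finite set of primes $S$ such that, for every closed amenable subgroup $H<\Isom(X)$, the group $H/(H^\circ\LE(H))$ is $S$-minimax and $\Gamma_H$ embeds in $\GL_n(\ZZ_S)$.

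Conversely, every virtually soluble minimax group with trivial locally finite radical is isomorphic to $\Gamma_H$ for some such $X$ and $H$.
\end{thmintro}

The groups $\Gamma_H$ are thus completely identified. The converse is realised by products of symmetric spaces and Bruhat--Tits buildings, so that no other cocompact space contributes a new example.

\subsection{Discrete amenable subgroups}
For cocompact $X$, torsion-free discrete amenable subgroups of $\Isom(X)$ are virtually soluble of finite rank by~\cite[Theorem~C]{CM}. This necessary condition is not sufficient, even if $X$ is merely required to have bounded geometry. The exact conditions are as follows.

\begin{thmintro}\label{thm:C}
Let $\Gamma$ be a torsion-free amenable group.
\begin{enumerate}[(i)]
\item $\Gamma$ is a discrete group of isometries of some proper cocompact \cat{} space if and only if it is virtually soluble minimax.
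\item $\Gamma$ is a discrete group of isometries of some proper \cat{} space of bounded geometry if and only if it is virtually \{soluble minimax\}-by-\{nilpotent of finite rank\}.
\end{enumerate}
\end{thmintro}

The spaces constructed for (ii) are finite-dimensional and have bounded geometry at all scales, so the answer is the same for the stronger notion of~\cite{Cap,HIJKW}.

Let $\QQ\rtimes_2\ZZ$ be the semi-direct product defined by multiplication by~$2$. Each of its finite index subgroups contains $\QQ$ in every term of its lower central series. Since $\QQ$ is not minimax, we obtain:

\begin{corintro}
The group $\QQ$ and the rational Heisenberg group act properly on proper \cat{} spaces of bounded geometry, but on no proper cocompact \cat{} space. The group $\QQ\rtimes_2\ZZ$ acts properly on no proper \cat{} space of bounded geometry.\qed
\end{corintro}

These results do not classify the locally elliptic layers of $H$, and they do not address the existence of free subgroups in non-amenable groups. We also leave open whether the condition in Theorem~\ref{thm:C}(ii) holds for all the groups $\Gamma_H$ of Theorem~\ref{thm:A}.

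\subsection*{Location of the proofs}
Section~\ref{sec:groups} contains the group-theoretic tools. In Section~\ref{sec:horo} we use the horoactions of~\cite{CM} to compare an amenable action with a Euclidean one. The compacting sequences of~\cite{CM} are not available without cocompactness; a Margulis lemma takes their place. Theorems~\ref{thm:A} and~\ref{thm:B} and Theorem~\ref{thm:C}(i) are proved in Section~\ref{sec:amen}. Section~\ref{sec:discrete} is devoted to Theorem~\ref{thm:C}(ii), where the obstruction comes from combining the convexity of displacement functions with Fourier analysis modulo large primes.

\section{On locally compact groups and soluble groups}\label{sec:groups}

An \textbf{$S$-number} is a positive integer all of whose prime factors lie in $S$. We refer to~\cite{LR} for standard facts on nilpotent and soluble groups.

\subsection{Locally elliptic radicals}

\begin{lem}\label{lem:union}
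Let $T$ be a locally compact group and $h$ an integer. Assume that each compact subset of $T$ lies in an open subgroup which is compact-by-\{discrete, finitely generated and virtually nilpotent of Hirsch length $\leq h$\}.

Then $\LE(T)$ is open, and the Fitting subgroup of $T/\LE(T)$ has finite index and is torsion-free nilpotent of Hirsch length $\leq h$.
\end{lem}

\begin{proof}
The open subgroups in question form a directed family, along which the Hirsch length is monotone. Let $(T_i)$ consist of those for which it is maximal. The group $W_i=\LE(T_i)$ is compact open, and $Q_i=T_i/W_i$ has no non-trivial finite normal subgroup. If $T_i\leq T_j$, then the image of $T_i$ in $Q_j$ has finite index. The image of $W_i$ is therefore a finite group with finitely many conjugates. By Dietzmann's lemma its normal closure is finite, hence trivial. Thus $W_i=T_i\cap W_j$. It follows that $\LE(T)=\bigcup W_i$, and that $Q=T/\LE(T)$ is the directed union of the commensurable groups $Q_i$.

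The Fitting subgroups $F_i$ of the $Q_i$ are torsion-free and share a rational Mal'cev Lie algebra $\ff$, on which $Q$ acts. Let $F$ be the kernel of the action on $\ff/[\ff,\ff]$. Then $F\cap Q_i$ contains the finite index subgroup $F_i$ in a finite term of its upper central series. By Baer's theorem some term of its lower central series is finite, hence trivial. Therefore $F\cap Q_i=F_i$. So $F$ is torsion-free nilpotent with Lie algebra $\ff$, and it is the Fitting subgroup of $Q$. Finally, $Q/F$ is a locally finite subgroup of $\GL_h(\QQ)$, and is thus finite.
\end{proof}

\begin{lem}\label{lem:torsion}
Let $Y$ be a second countable locally compact group with $Y/Y^\circ$ locally elliptic. Then $Y^\circ\LE(Y)$ is open, and $Y/(Y^\circ\LE(Y))$ virtually embeds in $(\QQ/\ZZ)^k$ for some~$k$.
\end{lem}

\begin{proof}
By~\cite[Theorem~2.1]{CM}, the subgroup $Y^\circ\LE(Y)$ is open and $Y/\LE(Y)$ is a Lie group. We may thus assume that $Y$ is a Lie group with $\LE(Y)=1$. It is the union of a chain $Y^\circ=Y_0\leq Y_1\leq\cdots$ of groups with finitely many components. Choose maximal compact subgroups $C_i<Y_i$ with $C_i\leq C_{i+1}$, and let $C=\bigcup C_i$. Then $C\cap Y_i=C_i$ and $CY^\circ=Y$.

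The centraliser of $Y^\circ$ in $C$ is normal in $CY^\circ$ and locally elliptic, so $C$ acts faithfully on the Lie algebra of $Y$. The spaces of $C_i$-invariant quadratic forms stabilise, so $C$ lies in an orthogonal group $O(m)$. Hence $Y/Y^\circ\cong C/C_0$ is a locally finite subgroup of the compact Lie group $N_{O(m)}(C_0)/C_0$. By the Jordan--Schur theorem it is virtually abelian, and therefore virtually contained in a torus.
\end{proof}

\begin{lem}\label{lem:cg}
Every closed amenable subgroup $B$ of an almost connected locally compact group is compactly generated.
\end{lem}

\begin{proof}
By Yamabe's theorem we may assume that the ambient group is a connected Lie group. Let $R$ be the soluble radical of $B^\circ$, so that $B^\circ/R$ is compact semi-simple. Let $J/R$ be the centraliser of $B^\circ/R$ in $B/R$. Since $B^\circ/R$ has finite centre and finite outer automorphism group, $J/R$ is discrete and $J$ is cocompact in $B$. Thus $J$ is amenable as an abstract group. The Tits alternative~\cite{Tits}, applied to the adjoint representation, shows that $J$ is virtually soluble. It remains to recall that closed soluble subgroups of connected Lie groups are compactly generated~\cite[Lemma~6]{HN}.
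\end{proof}

\subsection{Representations of bounded degree}
The next statement is a variant of Mostow's construction of algebraic hulls~\cite{Mos}; see~\cite{AN,DP} for hulls of groups of finite rank. We include a proof because we need a bound on the degree and cannot assume finite generation.

\begin{prop}\label{prop:linear}
Let $\Gamma$ be a virtually soluble group of finite rank, with $\LE(\Gamma)=1$ and Hirsch length $h$. There is an embedding $\Gamma<\GL_n(\QQ)$, with $n$ bounded in terms of $h$, such that:
\begin{enumerate}[(i)]
\item each minimax subgroup of $\Gamma$ lies in $\GL_n(\ZZ_{S'})$ for some finite set $S'$;
\item if $\Gamma$ is $S$-minimax, then it is conjugate into $\GL_n(\ZZ_S)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Mal'cev's theory~\cite[\S5.2]{LR}, the group $\Gamma$ has a torsion-free nilpotent normal subgroup $F$ with $\Gamma/F$ finitely generated and virtually abelian. In particular $\Gamma$ is virtually torsion-free. Torsion-free soluble groups of finite rank are $\QQ$-linear~\cite[pp.~25--26]{Weh}, hence so is $\Gamma$.

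Start with any faithful rational representation, and let $\Gamma_1$ be the intersection of $\Gamma$ with the identity component of its Zariski closure. Then $[\Gamma_1,\Gamma_1]$ is unipotent. Add the representation induced from the unipotent representation of $\Gamma_1$ by translations of $\Gamma_1^{\mathrm{ab}}\otimes\QQ$. In the direct sum, any semi-simple element of $\Gamma$ has a power in $[\Gamma_1,\Gamma_1]$, and so has finite order.

Write the new Zariski closure as $\GG=\UU\rtimes\TT$ over $\QQ$, where $\UU$ is the unipotent radical and $\TT^\circ$ is a torus. We have $\dim\UU\leq h$, since in a subnormal series an abelian factor of torsion-free rank $k$ contributes at most $k$ unipotent dimensions. Let $\uu$ be the Lie algebra of $\UU$. The kernel of $\GG\to\UU\rtimes\Aut(\uu)$ lies in $\TT$. It therefore meets $\Gamma$ in a torsion normal subgroup, which is trivial. Now $\UU\rtimes\Aut(\uu)$ acts faithfully, by left multiplications and automorphisms, on the quotient of the enveloping algebra of $\uu$ by $I^{h+1}$, where $I$ is the augmentation ideal. This is the desired representation.

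We may shrink $F$ by a finite index so that its closure in $\GG$ is connected. The maximal torus of that closure is normal in $\GG$; thus it lies in $\TT$ and centralises $\UU$. Hence $F\leq\UU$ in our representation.

Let $\Delta<\Gamma$ be $S$-minimax. Induction along a central series of $\Delta\cap F$ gives a finitely generated $\Delta_0<\Delta$ such that $\Delta=\Delta_0(\Delta\cap F)$ and each $u\in\Delta\cap F$ satisfies $u^k\in\Delta_0$ for some $S$-number $k$. We have $u=\sum_j\binom{1/k}{j}(u^k-1)^j$, with coefficients in $\ZZ_S$. Hence, for $S'\supseteq S$, every $\ZZ_{S'}$-lattice preserved by $\Delta_0$ is preserved by $\Delta$. This proves~(i).

For (ii), take $\Delta=\Gamma$. The upper central factors of $F$ are torsion-free $S$-minimax, and so become free modules of finite rank upon tensoring with $\ZZ_S$. Thus the eigenvalues of $\Gamma$ on the Lie algebra $\ff$ of $F$ are integral over $\ZZ_S$. On $\uu/\ff$ they are roots of unity, since $\Gamma/F$ is virtually abelian. The eigenvalues in our representation are products of these. For $p\notin S$, the finitely generated group $\Delta_0$ is therefore virtually triangular with unit eigenvalues over a finite extension of $\QQ_p$; hence it is bounded in $\GL_n(\QQ_p)$. As it lies in $\GL_n(\ZZ_p)$ for almost all $p$, it preserves a $\ZZ_S$-lattice.
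\end{proof}

\section{Horoactions and small displacements}\label{sec:horo}

We write $|g|_x=d(gx,x)$; this is a convex $2$-Lipschitz function of $x$. When $X$ has bounded geometry, we rescale it so that $r=1$, and we denote by $K(R)$ the maximal cardinality of a $1$-separated subset of a closed $R$-ball.

\subsection{A Euclidean model}
The \textbf{telescopic dimension} of a \cat{} space is the supremum of the geometric dimensions of its asymptotic cones. We shall use the following form of the Adams--Ballmann theorem~\cite{AB}.

\begin{thm}[{\cite[Theorem~1.6]{CL}}]\label{thm:CL}
An amenable locally compact group acting continuously by isometries on a complete \cat{} space of finite telescopic dimension preserves a flat or fixes a point at infinity.\qed
\end{thm}

\begin{lem}\label{lem:tele}
A complete \cat{} space $X$ of bounded geometry has finite telescopic dimension.
\end{lem}

\begin{proof}
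Suppose that some asymptotic cone has dimension $\geq n$. By~\cite[Theorem~7.1]{Kl}, every finite subset of $\RR^n$ then embeds in $X$, at arbitrarily large scales, with distortion arbitrarily close to $1$. Apply this to a fine net in a ball, and extend the resulting map by the Kirszbraun theorem of Lang--Schroeder~\cite{LS}. Given $\eps>0$, we obtain an arbitrarily large $\rho$ and a $1$-Lipschitz map $f\colon\RR^n\to X$ such that
$$d(f(q),f(q'))\geq|q-q'|-\eps\rho\qquad\text{for } q,q'\in B(0,\rho).$$
For $|v|=2$, let $\delta_v(q)=2-d(f(q),f(q+v))\geq0$. With $m=\lfloor\rho/8\rfloor$, we have $\sum_{j<m}\delta_v(q+jv)\leq\eps\rho$ on $B(0,\rho/2)$. Integrating, we see that the mean of $\delta_v$ over $B(0,\rho/4)$ is $O_n(\eps)$.

Let $v_0,\dots,v_n$ be the vertices of a regular simplex of side $2$. If $\eps$ is small and $\rho$ large, some $q\in B(0,\rho/8)$ satisfies $\sum_{i<j}\delta_{v_j-v_i}(q+v_i)<1$. The points $f(q+v_i)$ then have mutual distances in $[1,2]$, whence $n<K(2)$.
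\end{proof}

The next proposition rests on the iteration of transverse spaces, as in~\cite{Cap,CM}; compare also~\cite[\S2]{HIJKW}.

\begin{prop}\label{prop:model}
Let $X$ be a proper \cat{} space of bounded geometry and $H<\Isom(X)$ a closed amenable subgroup. There is a continuous isometric $H$-action on a Euclidean space $E$ of dimension $<K(3)$ such that:
\begin{enumerate}[(a)]
\item there is an equivariant $1$-Lipschitz map $X\to E$;
\item given $e\in E$, a compact set $C\se H$ and $\eps>0$, there is $x\in X$ with $|g|_x\leq|g|_e+\eps$ for all $g\in C$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an $H$-space $Y'$ a \emph{model} of an $H$-space $Y$ if (a) and (b) hold for $(Y,Y')$ in place of $(X,E)$, and if moreover finite subsets of $Y'$ embed in $Y$ with arbitrarily small additive error. This relation is transitive, and it is preserved by taking products with a fixed $H$-space. An invariant closed convex subset is a model.

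Let $H$ act continuously on a complete \cat{} space $Y$, fixing $\xi\in\partial Y$. Let $b$ be a Busemann function at $\xi$, and $r_y$ the ray from $y$ to $\xi$. The transverse space $Y_\xi$ is the Hausdorff completion of the set of these rays for the infimal distance; it is a complete \cat{} space. The \textbf{horoaction} of $H$ on $\RR\times Y_\xi$ is the continuous product action for which $\pi(y)=(-b(y),[r_y])$ is equivariant, see~\cite[\S3]{CM}. We have
\begin{equation}\label{eq:limit}
d(\pi(y),\pi(y'))=\lim_{u\to\infty}d(r_y(u),r_{y'}(u)),
\end{equation}
and the limit is non-increasing. Indeed, the two rays become parallel lines in an ultralimit. Hence $d(r_y(u),r_{y'}(u+c))^2$ tends to $d([r_y],[r_{y'}])^2+(c+c_0)^2$, for a constant $c_0$. This is at least $(c+b(y)-b(y'))^2$ for all $c\in\RR$, which forces $c_0=b(y)-b(y')$.

By~\eqref{eq:limit} the map $\pi$ is $1$-Lipschitz. Any finite subset of $\RR\times Y_\xi$ can be moved into $\pi(Y)$ by a small perturbation followed by a translation along $\RR$, and such translations commute with $H$. Moreover $|g|_{r_y(u)}\to|g|_{\pi(y)}$ uniformly on compact subsets of $H$, by Dini's theorem. Thus $\RR\times Y_\xi$ is a model of $Y$.

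Starting with $X$, and for as long as $H$ fixes a point at infinity of the last transverse space, we obtain models $\RR^k\times X_{\xi_1,\dots,\xi_k}$ of $X$. Any model of $X$ has bounded geometry, and its flats have dimension $<K(3)$, as one sees from regular simplices of side $2$. So the process stops. By Lemma~\ref{lem:tele} and Theorem~\ref{thm:CL}, the group $H$ preserves a flat $E'$ in the last transverse space. Take $E=\RR^k\times E'$.
\end{proof}

\subsection{A Margulis lemma}
We shall use the following standard observation several times.

\begin{lem}\label{lem:cosets}
Let $\Sigma\ni1$ be a symmetric generating set of a group $M$, and let $L<M$. If $\Sigma^c$ meets at most $c$ left cosets of $L$, then $[M:L]\leq c$ and $L$ is generated by $L\cap\Sigma^{2c}$.
\end{lem}

\begin{proof}
The number of cosets met by $\Sigma^j$ increases strictly until all cosets are met. The last assertion is Schreier's lemma.
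\end{proof}

A \textbf{$K$-approximate subgroup} is a symmetric set $A\ni1$ such that $A^2$ is covered by $K$ left translates of $A$.

\begin{thm}\label{thm:approx}
For each $K$ there is an integer $c$ with the following properties.
\begin{enumerate}[(i)]
\item \textup{(Breuillard--Green--Tao~\cite[Theorem~1.6]{BGT})} A finite $K$-approximate subgroup is covered by $c$ left cosets of a subgroup which is finite-by-\{nilpotent of class $\leq c$ on $\leq c$ generators\}.
\item \textup{(Carolino~\cite[Theorem~1.9]{Car}; see also~\cite{TT})} An open relatively compact $K$-approximate subgroup of a locally compact group is covered by $c$ left cosets of a subgroup $L$ which has a compact normal subgroup $W$ such that $L/W$ is a Lie group.\qed
\end{enumerate}
\end{thm}

For discrete groups, the next statement is the generalised Margulis lemma of~\cite{BGT}. The way the two parts of Theorem~\ref{thm:approx} are combined follows Tessera--Tointon~\cite{TT}.

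\begin{prop}\label{prop:Margulis}
Let $X$ be a proper \cat{} space of bounded geometry. There are $\eps_0>0$ and $h_0$ with the following property. If $x\in X$ and a closed subgroup $M<\Isom(X)$ is generated by elements satisfying $|g|_x<\eps_0$, then $M/M^\circ$ is compact-by-\{discrete, finitely generated and virtually nilpotent of Hirsch length $\leq h_0$\}.
\end{prop}

\begin{proof}
For any subgroup $B<M$, the set $A_B=\{g\in B:|g|_x<1\}$ is a $K(2)$-approximate subgroup, as a maximal $1$-separated subset of $A_B^2x$ shows. Let $c$ be the corresponding constant and $\eps_0=1/(2c^2)$. Let $\Sigma$ be the image of $\{g\in M:|g|_x<\eps_0\}$ in $T=M/M^\circ$.

Apply Theorem~\ref{thm:approx}(ii) to the image of $A_M$ in $T$. The resulting group $L$ is locally compact, hence closed. It is open, since finitely many of its cosets cover an open set. The Lie group $L/W$ is totally disconnected, hence discrete. By Lemma~\ref{lem:cosets}, the group $L$ has finite index and is generated by $\Sigma'=L\cap\Sigma^{2c}$.

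Let $B$ be the preimage of $L$ in $M$. The image of $A_B$ in $L/W$ is a finite $K(2)$-approximate subgroup containing the image of $(\Sigma')^c$. By Theorem~\ref{thm:approx}(i) and Lemma~\ref{lem:cosets}, the group $L/W$ is virtually finite-by-nilpotent, with Hirsch length bounded in terms of $c$. It remains to divide $T$ by the intersection of the finitely many conjugates of $W$, recalling that finitely generated finite-by-nilpotent groups are virtually nilpotent.
\end{proof}

\section{Amenable isometry groups}\label{sec:amen}

\subsection{Spaces of bounded geometry}\label{sec:bg}
Let $X$, $H$ and $E$ be as in Proposition~\ref{prop:model}. Let $\overline H$ be the closure of the image of $H$ in $\Isom(E)$, and let $N<H$ be the preimage of the identity component $\overline H{}^\circ$. Then $N$ is open and normal. By the version of Bieberbach's theorem in~\cite[Proposition~5.10]{CM}, the quotient $H/N\cong\overline H/\overline H{}^\circ$ is virtually $\ZZ^m$, with $m\leq\dim E$.

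A dense subgroup of a connected group is generated by its intersection with any identity neighbourhood. Hence, for all $e\in E$ and $\eps>0$, and for every finite index subgroup $N'\leq N$,
\begin{equation}\label{eq:small}
N'\ \text{ is generated by }\ \{g\in N':|g|_e<\eps\}.
\end{equation}
In particular $N$ is the directed union of the open subgroups generated by compact identity neighbourhoods contained in $\{g\in N:|g|_e<\eps/2\}$. Together with Proposition~\ref{prop:model}(b), this gives:

\begin{lem}\label{lem:N}
Let $\eps>0$. Each compact subset of $N$ lies in an open subgroup of $N$ which, for some $x\in X$, is generated by elements satisfying $|g|_x<\eps$.\qed
\end{lem}

\begin{prop}\label{prop:top}
The group $\Gamma_H$ is discrete. It has a torsion-free nilpotent normal subgroup $F$ of Hirsch length $\leq h_0$ which is a finite index subgroup of the image of $N$. In particular $\Gamma_H$ is virtually soluble of finite rank, with Hirsch length at most $h_0+K(3)$.
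\end{prop}

\begin{proof}
By Lemma~\ref{lem:N} and Proposition~\ref{prop:Margulis}, we can apply Lemma~\ref{lem:union} to $T=N/H^\circ$. Since $T$ is open and normal in $H/H^\circ$, we have $\LE(T)=T\cap\LE(H/H^\circ)$. Hence $\Gamma_H$ is discrete and the image of $N$ in it is $T/\LE(T)$. Let $F$ be the Fitting subgroup of that image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (1)--(3) clearly imply amenability. Let $H$ be amenable. Condition~(1) holds for all connected amenable groups~\cite[Proposition~5.5]{CM}. The kernel $Y$ of $H\to\Gamma_H$ is open by Proposition~\ref{prop:top}. We have $Y^\circ=H^\circ$ and $\LE(Y)=\LE(H)$, and $Y/Y^\circ$ is locally elliptic. Lemma~\ref{lem:torsion} now yields~(2). It also shows that $H/(H^\circ\LE(H))$ has a virtually abelian normal subgroup of finite rank with quotient $\Gamma_H$, whence~(3). The last assertion follows from Propositions~\ref{prop:top} and~\ref{prop:linear}.
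\end{proof}

\begin{remark}\label{rem:all}
A second countable amenable locally compact group $H$ acts properly by isometries on a Hilbert space $\mathcal H$, see~\cite{BCV}. After adding copies of the regular representation, we may assume that some orbit is free. Extend the action to the upper half-space model $\mathcal H\times\RR_{>0}$ of hyperbolic space. In the Klein model, a free orbit together with the point $\infty$ forms a norm-compact set. Its closed convex hull is compact by Mazur's theorem (a device used in~\cite{MP}). The part of this hull in the open ball is a proper CAT($-1$) space, on which $H$ acts properly and faithfully.
\end{remark}

\subsection{Cocompact spaces}
Given $n$ and $S$, let $X_{n,S}$ be the product of the symmetric space of $\mathrm{SL}_{n+2}(\RR)$ with the Bruhat--Tits buildings of $\mathrm{SL}_{n+2}(\QQ_p)$ for $p\in S$. This is a proper cocompact \cat{} space. The group $\GL_n(\QQ)$ acts faithfully on it via $g\mapsto\mathrm{diag}(g,\det g\inv,1)$, and the action of $\GL_n(\ZZ_S)$ is proper.

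\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G=\Isom(X)$, and choose $x_0$ and $R$ with $G\cdot B(x_0,R)=X$. By van Dantzig's theorem, $G$ has an open subgroup $O$ with $O/G^\circ$ compact; it is commensurated by $G$. The set $C=\{g\in G:|g|_{x_0}\leq2R+1\}$ is compact. Hence there is $c$ such that $C$ meets at most $c$ left cosets of $O$, and $[O:O\cap gOg\inv]\leq c$ for all $g\in C$. Let $S$ be the set of primes $\leq c$.

Let $H<G$ be closed and amenable, and let $N$ be as in Section~\ref{sec:bg}. \emph{We claim that for each $g\in N$ there is an $S$-number $k$ with $g^k\in O$.}

By Lemma~\ref{lem:N}, the element $g$ lies in a group $M$ generated by a symmetric set $\Sigma\ni1$ of elements moving some point $x$ by less than $1/c$. Following the segment $[x_0,x]$, we find $g_0=1,g_1,\dots,g_l$ in $G$ with $g_i\inv g_{i-1}\in C$ and $d(g_lx_0,x)\leq R$. Put $O_i=g_iOg_i\inv$. Since $g_l\inv\Sigma^cg_l\se C$, Lemma~\ref{lem:cosets} gives $[M:M\cap O_l]\leq c$. Hence $g^j\in O_l$ for some $1\leq j\leq c$. Likewise $[O_i:O_i\cap O_{i-1}]\leq c$, so each element of $O_i$ has a power of positive exponent $\leq c$ in $O_{i-1}$. The claim follows by descending from $O_l$ to $O_0$.

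Let $\Delta$ and $\Delta_0$ be the images of $N$ and $N\cap O$ in the discrete group $H/(H^\circ\LE(H))$. Every subgroup of $\Delta_0$ is finitely generated, by Lemma~\ref{lem:cg} applied to its preimage in $N\cap O$. Let $A/B$ be an abelian section of $\Delta$. By the claim and Theorem~\ref{thm:A}, its quotient by the finitely generated group $(A\cap\Delta_0)B/B$ is an abelian $S$-torsion group of finite rank. Such a group is a finite sum of finite groups and groups $C_{p^\infty}$ with $p\in S$. Thus the virtually soluble group $\Delta$ is $S$-minimax. Since $H/N$ is virtually $\ZZ^m$, the group $H/(H^\circ\LE(H))$ and its quotient $\Gamma_H$ are $S$-minimax too. Propositions~\ref{prop:top} and~\ref{prop:linear}(ii) then embed $\Gamma_H$ in $\GL_n(\ZZ_S)$, with $n=n(X)$.

Conversely, a virtually soluble minimax group $\Gamma$ with $\LE(\Gamma)=1$ embeds in some $\GL_n(\ZZ_S)$ by Proposition~\ref{prop:linear}. It is therefore a discrete subgroup $H$ of $\Isom(X_{n,S})$, and $\Gamma_H=\Gamma$.
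\end{proof}

Since $\Gamma_H=H$ for every torsion-free discrete group $H$, this also proves Theorem~\ref{thm:C}(i).

\section{Discrete amenable subgroups}\label{sec:discrete}

\subsection{Trees of discs}
\begin{proof}[Proof of Theorem~\ref{thm:C}(ii), sufficiency]
A proper action of a finite index subgroup induces a proper action on a finite power of the space, and proper actions of torsion-free groups are faithful. We may therefore assume that $\Gamma$ has a soluble minimax normal subgroup $M$ with $\Gamma/M$ nilpotent of finite rank.

Choose $\Gamma_0\geq M$ such that $\Gamma_0/M$ is finitely generated and has the same Hirsch length as $\Gamma/M$. Then $\Gamma_0$ is minimax. By Proposition~\ref{prop:linear}(i), the group $\Gamma$ is countable and acts on some $X_{n,S}$ in such a way that $\Gamma_0$ acts properly. Since subgroups of nilpotent groups are subnormal, $\Gamma$ is the union of a chain
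$$\Gamma_0\lhd\Gamma_1\lhd\Gamma_2\lhd\cdots$$
in which $\Gamma_i/\Gamma_{i-1}$ is cyclic of finite order $m_i\geq2$. Each $\Gamma_i$ acts properly on $X_{n,S}$, so we may assume that the chain is infinite.

For $i\geq1$, let $D_i$ be a closed Euclidean disc of radius $m_i$, with centre $o_i$ and a marked boundary point $b_i$. Let $\Gamma_i$ act on $D_i$ through a faithful rotation action of $\Gamma_i/\Gamma_{i-1}$. Let $D_0=\{o_0\}$. We form a $\Gamma$-space $Z$ from $\bigsqcup_i\Gamma\times_{\Gamma_i}D_i$ by gluing $[g,o_{i-1}]$ to $[g,b_i]$, for all $g\in\Gamma$ and $i\geq1$.

The discs are glued at points along the coset tree of the chain, so $Z$ is \cat. The gluing points are $2$-separated and each lies in two pieces. Hence the balls of radius $1/2$ are uniformly totally bounded. As $Z$ is geodesic and complete, it is proper and has bounded geometry at every scale. If $g\in\Gamma_i\setminus\Gamma_{i-1}$, then the geodesic from $[1,o_0]$ to $[g,o_0]$ crosses $D_1,\dots,D_i$ and has length at least $i$. Therefore $\Gamma$ acts properly on $X_{n,S}\times Z$.
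\end{proof}

\subsection{An obstruction at large primes}
From now on, $X$ is a proper \cat{} space of bounded geometry and $\Gamma<\Isom(X)$ is discrete, amenable and torsion-free. Let $F\lhd\Gamma$ be given by Proposition~\ref{prop:top}; we may assume $F\neq1$.

View $F$ as a Zariski dense subgroup of $\UU(\QQ)$, where $\UU$ is a unipotent $\QQ$-group, with rational Lie algebra $\uu$ of dimension $h$. By a \textbf{lattice} we mean a finitely generated Zariski dense subgroup $\Lambda<F$. Lattices are commensurable with each other, and they are discrete and cocompact in $\UU(\RR)$. The closure $\Lambda_q$ of $\Lambda$ in $\UU(\QQ_q)$ is a compact open pro-$q$ group, and
\begin{equation}\label{eq:local}
\Lambda=\{g\in\UU(\QQ):g\in\Lambda_q\text{ for all primes }q\}.
\end{equation}
If $g^j\in\Lambda_q$ with $q\nmid j$, then $g\in\Lambda_q$, by uniqueness of roots.

Let $t\in\Gamma$, and write $\tau$ for conjugation by $t$. Let $\uu_t$ be the largest $\tau$-invariant subspace of $\uu$ on which no eigenvalue of $\tau$ is a root of unity. Given a lattice $\Lambda$, call a prime $p$ \textbf{$t$-singular} if there is $w\in F\setminus\Lambda$ with $w^p\in\Lambda$ and $\log w\in\uu_t$. Replacing $w$ by a fixed power, one sees that a change of lattice affects only finitely many primes.

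\begin{prop}\label{prop:singular}
For each $t\in\Gamma$, there are only finitely many $t$-singular primes.
\end{prop}

For $\QQ\rtimes_2\ZZ$ the idea is the following. We find a point, almost on an axis of $t$, at which a small but definite proportion of the fractions $j/p\in[0,1)$ have small displacement. Convexity forces the corresponding subset of $\ZZ/p$ to be almost invariant under doubling. It then generates $\ZZ/p$ in three steps, and by bounded geometry the proportion cannot be small after all. For non-abelian $F$, we need a lemma on bounded generation.

\begin{lem}\label{lem:gen}
There is $k=k(h)$ with the following property. Let $P$ be a pro-$p$ group, nilpotent of class $\leq h$ and topologically generated by $h$ elements. Let $P_0$ be the closed subgroup generated by elements $a_1,\dots,a_b$, where $b\leq h$. Let $\Theta\se P$ be a symmetric set containing $1,a_1,\dots,a_b$, such that $\Theta^3$ maps onto $P/P_0[P,P]$. Then $P=\Theta^kP_0$.
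\end{lem}

\begin{proof}
Let $A$ be the $\ZZ_p$-module $P/[P,P]$ and let $\Xi\se A$ be the image of $\Theta^3$. Then $A=\Xi+\sum\ZZ_p\bar a_i$. In particular $A$ is generated by a set $\Xi_0\se\Xi$ with at most $2h$ elements.

We claim that each element of $A^{\otimes j}$ is a sum of boundedly many pure tensors with entries in $\Xi$, plus a $\ZZ_p$-combination of pure tensors in the $\bar a_i$. Indeed, write it as $\sum_y\alpha_y\otimes y$, where $y$ ranges over the pure $(j-1)$-tensors with entries in $\Xi_0$. Decomposing each $\alpha_y\in A$, we rewrite it as $\sum_y\xi_y\otimes y+\sum_i\bar a_i\otimes\beta_i$, with $\xi_y\in\Xi$ and $\beta_i\in A^{\otimes(j-1)}$. The claim follows by induction on $j$.

Iterated commutators map $A^{\otimes j}$ onto the lower central factor $\gamma_j(P)/\gamma_{j+1}(P)$. Hence $\gamma_j(P)\se\Theta^{k'}\gamma_{j+1}(P)P_0$ for all $j\leq h$, with $k'$ depending only on $h$. Take $k=hk'$.
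\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Suppose that there are infinitely many $t$-singular primes.

\smallskip
\emph{Step 1: normalising the Euclidean model.}
Let $V_0$ be the space of vectors of $E$ fixed by the linear part of $F$. The linear part of the action on $E/V_0$ fixes no non-zero vector. On a minimal $F$-invariant affine subspace of $E/V_0$, central elements act as translations by invariant vectors, hence trivially. By induction on the nilpotency class, $F$ fixes a point of $E/V_0$, and this point is unique. Its preimage is a $\Gamma$-invariant affine subspace on which $F$ acts by translations. We replace $E$ by this subspace. Properties (a) and (b) of Proposition~\ref{prop:model} persist, as does~\eqref{eq:small} for $N'=F$.

The translation vector extends to a continuous homomorphism $\varphi\colon\UU(\RR)\to V_0$, and $|\varphi\circ\tau|=|\varphi|$. Let $\ell$ be the translation length of $t$ on $E$, attained at $e\in E$. By (a), we have $|t^j|_x\geq j\ell$ for all $x\in X$ and $j\geq0$.

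\smallskip
\emph{Step 2: choices independent of the prime.}
Let $k$ be given by Lemma~\ref{lem:gen}. Define $\delta$, and then choose integers $J$ and $L$, so that
$$\delta=\frac1{3K(4k+1)},\qquad J^{-1/2}<\frac{\delta^2}2,\qquad\frac{3J}L<\frac{\delta^2}2.$$
Choose $\eta>0$ with $(k+4)\eta\leq1/(4L)$, and so small that whenever $|t|_x\leq\ell+\eta$ we have
\begin{equation}\label{eq:axis}
d\big(t^{-s}x,[t^{-s'}x,t^{-s''}x]\big)\leq\frac1{4L}\qquad(0\leq s'\leq s\leq s''\leq L).
\end{equation}
This is possible by \cat{} comparison, because $j\ell\leq|t^j|_x\leq j(\ell+\eta)$.

By~\eqref{eq:small}, there are $a_1,\dots,a_b\in F$ with $|\varphi(a_i)|\leq\eta/h$ whose logarithms form a basis of $\uu/[\uu,\uu]$. They generate a lattice $\Lambda$. There is a compact symmetric set $D\se\UU(\RR)$ containing $1$ and the $a_i$, such that $D\Lambda=\UU(\RR)$ and $|\varphi|\leq\eta$ on $D$. Indeed, take the elements $a_1^{s_1}\cdots a_b^{s_b}z$ and their inverses, with $s_i\in[0,1]$ and $z$ in a large compact subset of the commutator group. Let $\Lambda'$ be the lattice generated by $\Lambda,\tau\Lambda,\dots,\tau^L\Lambda$, and consider the finite set
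$$\Phi=\Lambda'\cap\big(D\cup\tau D\cup\dots\cup\tau^LD\big)^{k+3}.$$
We have $|\lambda|_e\leq(k+3)\eta$ for $\lambda\in\Phi$. By (b), the convex set
$$Z=\big\{x\in X:\ |t|_x\leq\ell+\eta\ \text{ and }\ |\lambda|_x\leq1/(4L)\text{ for all }\lambda\in\Phi\big\}$$
is non-empty. Fix $x_0\in Z$.

\smallskip
\emph{Step 3: a finite $\tau$-set.}
Let $p$ be a $t$-singular prime for $\Lambda$, large with respect to all the previous choices, and let $w$ be as in the definition. Since $p$ is large, $\tau\Lambda_p=\Lambda_p$. The elements $\tau^sw$, for $s\in\ZZ$, have their $p$th powers in $\Lambda_p$, so they form a bounded subset of $\UU(\QQ_p)$. Together with $\Lambda_p$, they generate a $\tau$-invariant compact open subgroup $P$. Like every compact subgroup of $\UU(\QQ_p)$, it is pro-$p$ and topologically generated by $h$ elements. The finite set $\Omega=P/\Lambda_p$ is permuted by $\tau$. By~\eqref{eq:local} we have $w\notin\Lambda_p$, so $|\Omega|\geq p$.

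The group $V=P/\Lambda_p[P,P]$ is an $\mathbf F_p$-vector space spanned by the images of the $\tau^sw$. Let $Q\in\ZZ[T]$ be a non-zero scalar multiple of the characteristic polynomial of $\tau$ on $\uu_t$, chosen independently of $p$. For $p>h$, the Lazard correspondence~\cite{Laz} shows that $\log P$ is a Lie ring with the same abelianisation as $P$. Hence $Q(\tau)$ annihilates $V$. Since $Q$ is coprime to every $T^j-1$ and $p$ is large,
\begin{equation}\label{eq:aperiodic}
\tau^j-1\ \text{ is invertible on $V$ for }1\leq j\leq J.
\end{equation}

Each $\omega\in\Omega$ has a representative
$$g_\omega\in F\cap D\quad\text{with}\quad g_\omega\in\Lambda_q\ \text{ for all }q\neq p.$$
Indeed, $P$ lies in the closure of $F$, so $\omega$ contains some $g\in F$. We have $g^{p^jm}\in\Lambda$ for some $j$ and some $m$ prime to $p$. Replace $g$ by $g^\alpha$, where $\alpha\equiv1\bmod p^j$ and $m\mid\alpha$, and then multiply on the right by a suitable element of $\Lambda$. Applying~\eqref{eq:local} to $\Lambda'$, we obtain:
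\begin{itemize}
\item[$(*)$] If a product of at most $k+3$ elements of the form $a_i^{\pm1}$ or $(\tau^sg_\omega)^{\pm1}$, with $0\leq s\leq L$, belongs to $\Lambda_p$, then it belongs to $\Phi$.
\end{itemize}

For $x\in X$, define $\psi_x\colon\Omega\to[0,1]$ by $\psi_x(\omega)=\max\{0,1-|g_\omega|_x/4\}$. Only finitely many $g\in\Gamma$ satisfy $|g|_{x_0}<4$. Since $p$ is large, the mean of $\psi_{x_0}$ is therefore less than $\delta$. On the other hand, (b) provides $x_1\in Z$ with $|g_\omega|_{x_1}\leq2\eta$ for all $\omega$, and then the mean of $\psi_{x_1}$ exceeds $1/2$. By continuity, there is $x\in[x_0,x_1]\se Z$ such that $\psi=\psi_x$ has mean exactly $\delta$.

\smallskip
\emph{Step 4: $\psi$ is almost invariant.}
Fix $\omega\in\Omega$ and $0\leq s\leq L$. By $(*)$ we have $\tau^s(g_\omega)\in g_{\tau^s\omega}\Phi$. Hence $|g_{\tau^s\omega}|_x$ differs by at most $1/(4L)$ from $|\tau^s(g_\omega)|_x=|g_\omega|_{t^{-s}x}$. By~\eqref{eq:axis} and the convexity of displacement functions, the numbers $u_s=\psi(\tau^s\omega)$ satisfy
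$$u_s\geq\min\{u_{s'},u_{s''}\}-1/L\qquad(0\leq s'\leq s\leq s''\leq L).$$
Let $u'_s=\min\{\max_{0\leq j\leq s}u_j,\ \max_{s\leq j\leq L}u_j\}$. This is a unimodal sequence in $[0,1]$, and $0\leq u'_s-u_s\leq1/L$. Therefore $\sum_{s<L}|u_{s+1}-u_s|\leq3$. Averaging over $\omega$ for the uniform probability measure, which is $\tau$-invariant, we get
$$\|\psi\circ\tau-\psi\|_1\leq3/L.$$

\smallskip
\emph{Step 5: generation.}
The fibres of $\Omega\to V$ have equal size. Averaging $\psi$ over them yields $f\colon V\to[0,1]$ with mean $\delta$ and $\|f\circ\tau-f\|_1\leq3/L$. Let $\chi$ be a non-trivial character of $V$. By~\eqref{eq:aperiodic}, the characters $\chi\circ\tau^j$ with $0\leq j<J$ are distinct. By Parseval's identity, one of them has a Fourier coefficient of modulus at most $J^{-1/2}$. Hence
$$|\hat f(\chi)|\leq J^{-1/2}+3J/L<\delta^2.$$
Since $\sum_\chi|\hat f(\chi)|^2\leq\delta$, it follows that $f*f*f\geq\delta^3-\sum_{\chi\neq1}|\hat f(\chi)|^3>0$ everywhere on $V$.

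Let $\Theta$ consist of $1$, the $a_i^{\pm1}$, and the $g_\omega^{\pm1}$ with $\psi(\omega)>0$. We have just shown that $\Theta^3$ maps onto $V$. By Lemma~\ref{lem:gen}, we have $P=\Theta^k\Lambda_p$. By $(*)$, each $g_\omega$ therefore lies in $\Theta^k\Phi$. The elements of $\Theta$ move $x$ by at most $4$, so
$$|g_\omega|_x\leq4k+1\qquad\text{for all }\omega\in\Omega.$$

Consider a maximal $1$-separated subset of the points $g_\omega x$. By pigeonholing, there is $\omega_0$ such that $|g_{\omega_0}\inv g_\omega|_x<1$ for a proportion at least $1/K(4k+1)$ of all $\omega$. For such $\omega$, put $\omega'=g_{\omega_0}\inv\omega$. By $(*)$ we have $|g_{\omega'}|_x<2$, that is, $\psi(\omega')>1/2$. The mean of $\psi$ is thus at least $1/(2K(4k+1))>\delta$, a contradiction.
\end{proof}

\subsection{End of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:C}(ii), necessity]
By Proposition~\ref{prop:top}, the group $\Gamma$ has finite rank and $\Gamma/F$ is virtually $\ZZ^m$. We pass to a finite index subgroup containing $F$ so that $\Gamma/F$ is abelian, generated by the images of $t_1,\dots,t_m$, and so that the corresponding automorphisms $\tau_j$ of $\uu$ have no root of unity other than $1$ as an eigenvalue. The characteristic polynomial of $\tau_j$ is then $(T-1)^{e_j}Q_j$, where $Q_j$ is its characteristic polynomial on $\uu_{t_j}$.

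Fix a lattice $\Lambda$. By Proposition~\ref{prop:singular}, there is a finite set $S$ containing the primes $\leq h$ and the $t_j$-singular primes for all $j$. We enlarge it so that each $Q_j$ lies in $\ZZ_S[T]$ and $Q_j(1)$ is a unit of $\ZZ_S$.

Let $\LL$, respectively $\LL_0$, be the set of $v\in\uu$ such that $\exp(kv)$ lies in $F$, respectively in $\Lambda$, for some $S$-number $k$. By the Lazard correspondence~\cite{Laz}, these are Lie algebras over $\ZZ_S$, and $\LL_0$ is a finitely generated module spanning $\uu$. The polynomials $(T-1)^{e_j}$ and $Q_j$ are comaximal in $\ZZ_S[T]$. Hence
$$\LL=\LL'_j\oplus\LL_j,\qquad\LL_j=\LL\cap\uu_{t_j},$$
where $\tau_j-1$ is nilpotent on $\LL_j'$ and bijective on $\LL_j$.

We claim that $\LL_j\se\LL_0$. Otherwise there are a prime $p\notin S$ and $v\in\LL_j\setminus\LL_0$ with $pv\in\LL_0$. After multiplying $v$ by an $S$-number, the element $w=\exp v$ shows that $p$ is $t_j$-singular, which is absurd.

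Since $[\LL'_j,\LL_j]\se\LL_j$, the subalgebra $\MM_j\se\LL_0$ generated by $\LL_j$ is an ideal of $\LL$. It is the smallest $\tau_j$-invariant ideal modulo which $\tau_j$ is unipotent. This description is unchanged if $t_j$ is replaced by any element of $t_jF$, because $F$ preserves all ideals and acts trivially on the lower central factors of all quotients of $\LL$. As $\Gamma/F$ is abelian, it follows that $\MM_j$ is $\Gamma$-invariant.

Let $\MM=\sum_j\MM_j$ and $M=F\cap\exp\MM$. Then $M$ is a nilpotent normal subgroup of $\Gamma$, and it is $S$-minimax because $\MM\se\LL_0$. On each lower central factor of $\LL/\MM$, the group $\Gamma$ acts through the commuting unipotent operators $\tau_1,\dots,\tau_m$. Hence $F/M$ has a finite $\Gamma$-invariant series on whose factors $\Gamma$ acts trivially. Since $\Gamma/F$ is abelian, we conclude that $\Gamma/M$ is nilpotent.
\end{proof}

\end{document}
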